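\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.3cm]{geometry}
\allowdisplaybreaks
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\Cl}{\operatorname{Cl}_2}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\av}[1]{\Big\langle #1\Big\rangle}
\begin{document}

\title{Heavy top corrections to the $Z^0$ boson partial widths\\
at four loops and to all orders, at leading colour}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The leading heavy top effects in the widths $Z^0\to f\bar f$, $f\neq b$, are
governed by $\Delta\rho$, whose purely electroweak part has been known to three
loops. We compute its leading-colour term $N_c^{n-1}X_t^n$ for every number of
loops $n\ge2$, where $X_t=G_FM_t^2/(8\sqrt2\pi^2)$. One integral of elementary
functions generates all these terms, with on-shell masses and exact dependence
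on $M_H<2M_t$. It reproduces the two-loop coefficient and the $N_c^2$ part of
the three-loop coefficient, both known analytically at $M_H=0$. We obtain the
four-loop term at $M_H=0$ in closed form, $184.286\,N_c^3X_t^4$. At the physical
Higgs mass it is $134.4\,N_c^3X_t^4$ and adds about 1~keV to the $Z^0$ width.
\end{abstract}

\section{Introduction}

A future circular $e^+e^-$ collider is expected to measure the $Z^0$ width with
a statistical error of a few keV \cite{fcc}. To use such data one needs
Standard Model (SM) predictions well beyond two loops. The terms that grow with
the top mass are the natural ones to study first.

Degrassi and Gambino \cite{DG} obtained the two-loop $O(g^4M_t^2/M_W^2)$
corrections to the partial widths $\Gamma_f$, $f\ne b$. The full two-loop result
is now available \cite{two}, as are the three-loop terms with the largest number
of fermion loops \cite{CF}. The QCD corrections to the top loop have reached
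four loops \cite{qcd,MM}, and there are recent three-loop results for muon decay
\cite{mu}.

The purely electroweak terms with the highest power of $M_t$ enter $\Gamma_f$
through $\rho=1/(1-\Delta\rho)$. With $h=M_H^2/M_t^2$, their colour structure is
\begin{equation}
\Delta\rho=N_cX_t+\sum_{n\ge2}X_t^n\left[N_c^{n-1}\rho_n(h)+O(N_c^{n-2})\right],
\qquad X_t=\frac{G_FM_t^2}{8\sqrt2\pi^2}.
\label{def}
\end{equation}
They are known at one \cite{velt}, two \cite{BH,barb} and three loops
\cite{bij,faisst}. To our knowledge, only reducible contributions, built from
lower-order quantities, have been computed beyond that \cite{red}.
Ref.~\cite{bij} found that the $N_c^2$ term dominates the three-loop result. It
also identified the limit $N_c\to\infty$ at fixed $N_cX_t$, which selects all
the $\rho_n$, and noted the lack of a method to sum the high-loop graphs.
All-order sums exist in an $SU(N_F)\times U(1)$ model at large $N_F$ \cite{NF}.
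They involve a different set of graphs, linear in $N_c$, and do not give the SM
coefficients.

This paper has three aims.
\begin{itemize}
\item We derive a formula, Eq.~(\ref{main}), for all the coefficients
$\rho_n(h)$, and hence for the corresponding corrections to $\Gamma_f$.
\item We evaluate it analytically through four loops at $h=0$. The first two
orders agree with the literature. The third, Eq.~(\ref{rho4}), is new.
\item We determine the size of the four-loop term at the physical Higgs mass.
\end{itemize}
We use the gaugeless limit of Barbieri et al.\ \cite{barb}. We also use the
effective action at next-to-leading order in $1/N_c$, which is familiar from
meson loops in the Nambu--Jona-Lasinio model and from top condensation
\cite{njl}. Those calculations depend on a cutoff, whereas ours is
renormalized.

Section 2 sets up the expansion and fixes its parameters. Section 3 evaluates
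the loop of dressed scalars. The results are in Section 4 and their numerical
effect is in Section 5, followed by a summary. Appendix A lists one-loop
integrals, and Appendix B carries out the last integration at $h=0$.

\section{Renormalization and the $1/N_c$ expansion}

In the gaugeless limit the vector bosons are external fields. We keep the top
Yukawa coupling and the scalar self-coupling, and absorb the former into the
scalar doublet $\phi$, so that $\langle\phi\rangle=(m,0)$. We work in Euclidean
space with dimensional regularization. The left-handed quarks and $\phi$ are
coupled to a constant field $A_\mu\tau$, where $\tau$ is the Pauli matrix
$\tau^1$ or $\tau^3$. At order $A^2$ the vacuum energy density is
$\frac12F_+^2A^2$ in the first case and $\frac12F_0^2A^2$ in the second. These
are the $W$ and $Z^0$ mass terms, so
\begin{equation}
F_+^2=\frac1{\sqrt2G_F},\qquad \Delta\rho=\frac{F_+^2-F_0^2}{F_+^2},\qquad
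a\equiv N_cX_t=\frac{N_cM_t^2}{16\pi^2F_+^2}.
\end{equation}

Write $\hat p=p\cdot\sigma$ and $\bar p=p\cdot\bar\sigma$, with
$\hat p\bar p=p^2$ and $\tr1=2$. Integrating out the quarks gives
\begin{equation}
S_{\rm eff}=N_c\left\{-{\rm Tr}\ln{\cal M}+\frac1{16\pi^2}\int
\left(Z|D\phi|^2+V\right)\right\},\qquad
{\cal M}=\begin{pmatrix}\bar p+\bar A\tau&\phi\\-\phi^\dagger&\hat p\end{pmatrix},
\label{seff}
\end{equation}
where $V$ is the quartic potential. At fixed $a$ and $h$, both $Z$ and $V$ are
of order $N_c^0$. The loop expansion of $S_{\rm eff}$ is therefore an expansion
in $1/N_c$, and
\begin{equation}
\Delta\rho=a+\frac a{N_c}R(a,h)+O(N_c^{-2}),\qquad
R=\sum_{n\ge2}\rho_n(h)\,a^{n-1}.
\end{equation}
A single loop of $S_{\rm eff}$ thus contains all the $\rho_n$.

From now on we measure masses in units of $m$. Let $k$ be the scalar momentum,
and set $s=k^2$, $q=p+k$, $D_p=p^2+1$ and
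$\langle\cdots\rangle=16\pi^2\int d^dp/(2\pi)^d\cdots$. We shall need the
functions
\begin{gather}
\beta=\sqrt{1+4/s},\qquad L=\ln\frac{\beta+1}{\beta-1},\qquad
\ell=\ln(1+s),\qquad \lambda=\ln(1+1/s),\nonumber\\
g=\beta L,\qquad r=\frac{(1+s)^2\ell}{s^2}-\frac1s,\qquad \delta=g-r,\qquad
f=\frac g{s+4},\label{fun}\\
w=\frac{r-1}{1+s},\qquad u=3w-1,\qquad y=\frac{s\delta}2,\qquad
z=\frac{(s+4)\delta}2.\nonumber
\end{gather}
Note that $g(0)=2$, $r(0)=3/2$ and $g(-h)=2\sqrt{4/h-1}\arcsin(\sqrt h/2)$.

Put $\phi=(1+\chi_1,\chi_2)$ with $\chi_1=(H+iG)/\sqrt2$. Denote the $LL$, $RR$
and $RL$ blocks of ${\cal M}^{-1}$ at $\chi=0$ by $S_L^{ij}$, $S_R$ and $S^i$.
In units of $N_c/16\pi^2$, the quark loop contributes the quadratic form
\begin{equation}
-\chi_i^*(k)\chi_j(k)\big\langle\tr S_R(p)S_L^{ij}(q)\big\rangle
+\tfrac12\left\{\chi_i(k)\chi_j(-k)\big\langle\tr S^i(q)S^j(p)\big\rangle
+{\rm c.c.}\right\}.
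\label{quad}
\end{equation}
Only three vectors occur in each trace, so no parity-odd term arises. At $A=0$,
\begin{equation}
S_R=\frac{\bar p}{D_p},\qquad S^i=\frac{\delta_{i1}}{D_p},\qquad
S_L={\rm diag}(P_1,P_2),\qquad P_1=\frac{\hat p}{D_p},\qquad
P_2=\frac{\hat p}{p^2}.
\end{equation}
After the vacuum condition is imposed, the inverse propagators of $G$, $\chi_2$
and $H$ are
\[
\Gamma_G=s(Z+B_2),\qquad \Gamma_+=Zs+(s+1)B_1-B_1(0),\qquad
\Gamma_H=(s+4)(Z+B_2)+{\rm const},
\]
with the bubbles $B_{1,2}$ of Appendix A. We absorb their divergence into $Z$,
call the finite remainder $K$, and require $\Gamma_H(-h)=0$. Writing
$\Gamma_i=s\gamma_i$, we get
\begin{equation}
\gamma_G=K-g,\quad \gamma_+=K-r,\quad \gamma_H=\frac{s+h}s(K-\eta),\quad
\eta=\frac{(s+4)g(s)-(4-h)g(-h)}{s+h}.
\label{gam}
\end{equation}
At leading order, gauge invariance gives
$F_{+,0}^2=2m^2N_c\gamma_{+,G}(0)/16\pi^2$. Hence
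\begin{equation}
F_+^2-F_0^2=\frac{N_cm^2}{16\pi^2},\qquad K=\frac1{2a}+\frac32.
\label{LO}
\end{equation}

The difference in (\ref{LO}) depends on neither $Z$ nor $V$. Only $m$ has to be
renormalized at the next order, and
\begin{equation}
R=2N_c(m-M_t)+16\pi^2\,(F_+^2-F_0^2)_{\text{scalar loop}}.
\label{split}
\end{equation}
We take $m$ to be the exact expectation value, so there are no tadpole graphs.
The real part $M_t$ of the pole mass follows from the one-loop top self-energy
with dressed scalars:
\[
2N_c(m-M_t)=\re\int s\,ds\int\frac{d\Omega_k}{2\pi^2}
\left[\frac{\xi+1}{D_q\Gamma_H}+\frac{\xi-1}{D_q\Gamma_G}
+\frac{\xi}{q^2\Gamma_+}\right]_{p^2\to-1},\qquad \xi=\frac{p\cdot q}{p^2}.
\]
The angular average of $1/D_q$ continues to $(\beta-1)/2$. That of $\xi/q^2$ is
$1/(2s)$ for $s>p^2$ and $(2p^2-s)/(2p^4)$ for $s<p^2$. Continuing the common
endpoint $p^2$ of these two ranges to $-1$, we find
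\begin{gather}
2N_c(m-M_t)={\rm P}\left\{\int_0^\infty ds\left[\frac{\mu_H}{\gamma_H}
+\frac{\mu_G}{\gamma_G}+\frac1{2s\gamma_+}\right]
+\int_{-1}^0ds\,\frac{(1+s)^2}{2s\gamma_+}\right\},\label{mass}\\
\mu_H=\tfrac14\left[(s+4)\beta-s-6\right],\qquad
\mu_G=\tfrac14\left[s\beta-s-2\right].\nonumber
\end{gather}
Here P is the principal value at $s=0$. The discarded imaginary part gives the
correct top width, $\pi X_tM_t$. The upper limit is treated in Section 3.2.

\section{The loop of dressed scalars}

\subsection{The integrand}

The scalar loop is half the trace of the logarithm of the quadratic form, which
we need through order $A^2$. At first order in $A$ the quark propagators change
by
\begin{equation}
S_R^{(1)}=\frac{\tau_{11}\bar A}{D_p^2},\qquad
S_L^{ij(1)}=-\tau_{ij}P_i\bar AP_j,\qquad
S^{j(1)}=-\frac{\tau_{1j}\bar AP_j}{D_p}.
\label{first}
\end{equation}
The terms linear in $A$ in the quadratic form are then
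\begin{align}
\tau^3:&\quad 2A\cdot k\left(V_0|\chi_1|^2-V_+|\chi_2|^2\right),\nonumber\\
\tau^1:&\quad \sqrt2\,A\cdot k\;\chi_2(k)\left[(U-W)H(-k)-i(U+W)G(-k)\right]
+{\rm c.c.}\label{lin}
\end{align}
The triangle integrals are evaluated in Appendix A:
\begin{equation}
V_0=\gamma_G-1,\qquad V_+=\gamma_++u,\qquad U+W=\gamma_G-y,\qquad
U-W=\gamma_+-z.
\label{tri}
\end{equation}

At second order we need only the difference between $\tau^1$ and $\tau^3$. It
arises from $P_2-P_1=\hat p/(p^2D_p)$ between the two insertions, and all the
resulting $p$ integrals converge. We sum over $A$ running through the four unit
vectors, which turns $\bar A\hat p\bar A$ into $-2\bar p$. The differences are
\begin{equation}
\Delta S_R=\frac{2\bar p}{p^2D_p^3},\qquad
\Delta S_L={\rm diag}\left(-\frac{2\hat p}{D_p^3},\frac{2\hat p}{p^4D_p}\right),
\qquad \Delta S^1=-\frac2{D_p^3}.
\end{equation}
We insert them in (\ref{quad}) and add the products of two terms (\ref{first}).
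Only the diagonal entries contribute to the trace. They are
$2n_0|\chi_1|^2+2n_+|\chi_2|^2+\tilde n(H^2-G^2)$, where
\begin{align}
n_0&=\av{\frac{2p\cdot q}{D_p^3D_q}\Big(1-\frac1{p^2}\Big)
+\frac{2p^2}{D_p^2D_q^2}}=s\delta-2+6f,\nonumber\\
n_+&=-\av{\frac{2p\cdot q}{p^2D_p^3q^2}+\frac{2p\cdot q}{p^4D_pD_q}
+\frac2{D_p^2q^2}}=1+s\lambda-(s+2)\delta-2w-\frac{4\ell}s,\label{box}\\
\tilde n&=\av{\frac{2p\cdot q}{D_p^2D_q^2}-\frac4{D_p^3D_q}}=0.\nonumber
\end{align}

Summed over the four directions, the difference of the energies is
$2(F_+^2-F_0^2)$. We expand the logarithm to first order in (\ref{box}) and to
second order in (\ref{lin}), and obtain
\begin{equation}
16\pi^2(F_+^2-F_0^2)_{\text{scalar loop}}=\int_0^\infty ds
\left[\frac{n_0}{2\gamma_H}+\frac{n_0}{2\gamma_G}+\frac{n_+}{\gamma_+}
+{\cal T}\right],
\label{loop}
\end{equation}
\begin{align}
{\cal T}&=\frac{V_+^2}{\gamma_+^2}+\frac{V_0^2}{\gamma_H\gamma_G}
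-\frac{(U-W)^2}{\gamma_+\gamma_H}-\frac{(U+W)^2}{\gamma_+\gamma_G}\nonumber\\
&=\frac{2u+\delta+2y}{\gamma_+}+\frac{2y+3\delta-2}{\gamma_H}
+\frac{u^2}{\gamma_+^2}+\frac1{\gamma_H\gamma_G}
-\frac{y^2}{\gamma_+\gamma_G}-\frac{z^2}{\gamma_+\gamma_H}.\nonumber
\end{align}
The last step uses (\ref{tri}) and $\gamma_+=\gamma_G+\delta$.

\subsection{Removing the regulator}

Eqs.~(\ref{mass}) and (\ref{loop}) diverge logarithmically, so it is not enough
to add their four-dimensional integrands. We must find the $k^{-4}$ term of the
sum in $d$ dimensions, order by order in $a$. In the large-$k$ expansion
\cite{smirnov}, each quark line between two scalar vertices is either hard or
soft. There are three cases; powers of $k$ are counted at $d=4$.

(i) All lines are hard. The integrand is then an isospin-invariant Taylor series
in $\phi$ and $A\tau$. Its $A^2$ term is even in $\tau$, so it first
distinguishes $\tau^1$ from $\tau^3$ through $A^2(\phi^\dagger\tau\phi)^2/k^6$.

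(ii) Two or more lines are soft. Each gives a quark bilinear of dimension at
least three, so the integrand is again $O(k^{-6})$.

(iii) One line is soft. This gives the hard quark self-energy at fixed $k$,
inserted in the leading-order quark loop. There is no chirality-flip term at
order $k^{-4}$, because $H$ and $G$ cancel in it. Let $\Gamma$ be the common
large-$k$ form of the $\Gamma_i$, and work in units of $16\pi^2/N_c$. For $t_R$
the term linear in $A$ is proportional to $\tr\tau=0$. For the doublet the
self-energy is $(\bar p-\bar k)/[(p-k)^2\,\Gamma((k+A\tau)^2)]$. Write
$p-k=(p+A\tau)-(k+A\tau)$, expand, and average over the direction of $k$. The
result is a multiple of $\bar p+\bar A\tau$, plus
\begin{equation}
-\frac{\bar A\tau}d\,\frac\partial{\partial k_\mu}\frac{k_\mu}{k^2\Gamma}.
\label{surf}
\end{equation}
The multiples of $\hat p$ and of $\bar p+\bar A\tau$ are field rescalings. They
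amount to a change of $m$, and the same change is the $k^{-4}$ term of $M_t-m$.
They therefore cancel against the mass renormalization for any $d$.

Only (\ref{surf}) is left. It rescales $A$ in the leading-order difference
$F_+^2-F_0^2$, which is finite. We subtract the same expression with $k^2\Gamma$
replaced by $(k^2+1)\Gamma_G$. This is a total derivative whose $d$-dimensional
integral vanishes. The remainder falls as $k^{-6}$ up to logarithms, so we may
set $d=4$ in it.

In four dimensions, (\ref{surf}) changes $A$ by the relative amount
$-(2N_c)^{-1}\int ds\,\frac d{ds}(s/\Gamma)$, and $R$ by $2N_c$ times this. The
subtraction therefore adds $\frac d{ds}\{s/[(s+1)\gamma_G]\}$ to the integrand
of $R$. Equivalently, we cut off the integral at $s=S$, add $1/\gamma_G(S)$, and
let $S\to\infty$.

\section{The $Z^0$ decay partial widths}

At leading power in $M_t$ there are no vertex corrections for $f\neq b$. The
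$Z^0$ mass is $M_Z^2=(g_1^2+g_2^2)F_0^2/4$, where $g_{1,2}$ are the gauge
couplings. Eliminating these couplings from the Born width gives the standard
relations
\begin{equation}
\Gamma_f=N_c^f\,\frac{G_FM_Z^3}{12\sqrt2\pi}\,
\frac{1-4|Q_f|s_W^2+8Q_f^2s_W^4}{1-\Delta\rho},\qquad
s_W^2c_W^2=\frac{\pi\alpha\,(1-\Delta\rho)}{\sqrt2G_FM_Z^2}.
\label{width}
\end{equation}
Here $s_W^2=1-c_W^2$ is the effective mixing parameter, and $N_c^f$ and $Q_f$
are the colour multiplicity and charge of $f$.

We now add (\ref{mass}), (\ref{loop}) and the boundary term. This gives our main
result. For $0\le h<4$, and to every order in $a=N_cX_t$,
\begin{equation}
\boxed{\;\sum_{n\ge2}\rho_n(h)\,a^{n-1}=\lim_{S\to\infty}
\left\{{\rm P}\!\int_{-1}^Sds\,I(s)+\frac1{\gamma_G(S)}\right\}.\;}
\label{main}
\end{equation}
For $s<0$ the integrand is $I=(1+s)^2/(2s\gamma_+)$. For $s>0$ it is
\begin{gather}
I=\frac{c_H}{\gamma_H}+\frac{c_G}{\gamma_G}+\frac{c_+}{\gamma_+}
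+\frac{u^2}{\gamma_+^2}+\frac1{\gamma_H\gamma_G}
-\frac{y^2}{\gamma_+\gamma_G}-\frac{z^2}{\gamma_+\gamma_H},\label{I}\\
c_H=3(y+\delta+f-1)+\mu_H,\qquad c_G=y+3f-1+\mu_G,\nonumber\\
c_+=s\lambda-1-\delta+\frac{4\ell}{s^2}-\frac7{2s}.\nonumber
\end{gather}
The ingredients are defined in (\ref{fun}), (\ref{gam}), (\ref{LO}) and
(\ref{mass}). The expansion in $a$ is made before the limit is taken. We do not
claim that the series converges, since $\gamma_G$ has a Landau zero at
$\ln s\simeq K\simeq55$.

The existence of the limit can be checked directly. At large $s$,
\[
sc_H\simeq\tfrac{27}4-\tfrac32\ln s,\qquad sc_G\simeq\tfrac32\ln s-\tfrac34,\qquad
sc_+\simeq-6,\qquad s(u^2+1-y^2-z^2)\simeq-1.
\]
Thus $I\simeq-1/(s\gamma_G^2)\simeq-\frac d{ds}\gamma_G^{-1}$, as Section 3.2
requires.

Write $R=\sum_{j\ge0}R_j/K^{j+1}$. Since $1/K=2a/(1+3a)$,
\begin{equation}
\rho_2=2R_0,\qquad \rho_3=4R_1-6R_0,\qquad \rho_4=8R_2-24R_1+18R_0.
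\label{conv}
\end{equation}
For $h=0$ the integrals are computed in Appendix B. Besides $\zeta_n=\zeta(n)$
they contain
\begin{align}
C&=2\sqrt3\,\Cl(\tfrac\pi3)=3.5158609,\nonumber\\
Y&=2\sqrt3\left[\Cl(\tfrac\pi3)\ln3-\tfrac32{\rm Ls}_3(\tfrac{2\pi}3)
-\tfrac{\pi^3}{12}\right]=6.056364,\label{CY}
\end{align}
where $\Cl$ is the Clausen function and
${\rm Ls}_3(\theta)=-\int_0^\theta\ln^2(2\sin\frac t2)\,dt$. We find
\begin{align}
R_0&=\tfrac{19}2-6\zeta_2=-0.36960,\nonumber\\
R_1&=-\tfrac{5717}{60}+\tfrac{233}{15}\zeta_2-\tfrac{81}5C+110\zeta_3=5.53729,
\label{Rj}\\
R_2&=\tfrac{170777}{1890}+\tfrac{9313}{90}\zeta_2-\tfrac{27791}{210}C
+\tfrac{879113}{1890}\zeta_3-\tfrac{4779}{70}Y-73\zeta_4+\tfrac{130}9C^2
=40.4793.\nonumber
\end{align}
The first two lines give
\begin{equation}
\rho_2(0)=19-2\pi^2,\qquad
\rho_3(0)=-\frac{6572}{15}+\frac{1472}{15}\zeta_2-\frac{324}5C+440\zeta_3.
\end{equation}
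These are the result of Ref.~\cite{BH} and the $N_c^2$ term in Eq.~(9) of
Ref.~\cite{bij}, whose constant $S_2$ equals $2C/27$. The second agreement is a
strong test, because every term and every dressed propagator in (\ref{I})
contributes to it. The four-loop coefficient is
\begin{equation}
\boxed{\begin{aligned}
\rho_4(0)={}&\frac{3005729}{945}+\frac{15616}{45}\zeta_2-\frac{14068}{21}C
+\frac{1021652}{945}\zeta_3\\
&-\frac{19116}{35}Y-584\,\zeta_4+\frac{1040}9C^2=184.286.
\end{aligned}}
\label{rho4}
\end{equation}

The first correction in the Higgs mass has a closed form at every order. It
comes from $s\sim h\ll1$, where $c_H\simeq2/\sqrt s$ and $\eta\simeq8/3$. This
region changes $R$ by $-2\pi\sqrt h/(K-8/3)$, so
\begin{equation}
\rho_n(h)=\rho_n(0)-4\pi\left(\tfrac73\right)^{n-2}\sqrt h+O(h\ln h).
\end{equation}

At two loops the formula holds for any $h$ and reads
$\rho_2(h)=19-2\pi^2-2h\int_0^\infty c_H\,ds/(s+h)$. The finite part of
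$\int c_H\,ds$, as defined in Appendix B, is
$\frac{27}8-\frac{15}2\zeta_2$. For large $h$ one then gets
$\frac{49}4+\pi^2-\frac{27}2\ln h+\frac32\ln^2h$, in agreement with
Ref.~\cite{barb}.

\section{Discussion}

We take $M_t=172.6$ GeV and $M_H=125.2$ GeV, so that $h=0.526$ and
$X_t=3.112\times10^{-3}$. Let $I_j$ be the coefficient of $K^{-j-1}$ in
(\ref{I}), and set ${\cal F}_j=s\,(I_j+dg^j/ds)$. This function is analytic in a
strip around the real $\ln s$ axis. It vanishes at infinity and tends to
$e_j=\frac12(\frac32)^j$ at $s=0$. The trapezoidal rule in $\ln s$ therefore
converges fast enough to be applied by hand. With nodes $s=4^n$ it gives
\begin{equation}
R_j\simeq2^j+N_j+\left(\Sigma_j-\tfrac72e_j\right)\ln4.
\end{equation}
Here $\Sigma_j$ is the sum of a column of Table \ref{nodes}. The term $N_j$
comes from $s<0$, does not depend on $h$, and is given in Appendix B.

\begin{table}[ht]
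\centering
\begin{tabular}{|c|r|rrr|}\hline
&$h=0$&\multicolumn{3}{c|}{$h=0.526$}\\
$n$&${\cal F}_2$&${\cal F}_0$&${\cal F}_1$&${\cal F}_2$\\\hline
$\le-4$&$1.6963$&$-0.0170$&$-0.0213$&$-0.0234$\\
$-3$&$2.6684$&$0.4542$&$0.6978$&$1.0827$\\
$-2$&$3.8126$&$0.3491$&$0.6070$&$1.1071$\\
$-1$&$5.2513$&$0.0807$&$0.4696$&$1.6229$\\
$0$&$6.2343$&$-0.4397$&$0.1653$&$3.0113$\\
$1$&$5.6932$&$-0.8920$&$-0.6157$&$3.5530$\\
$2$&$3.5919$&$-0.6904$&$-0.9877$&$2.3693$\\
$3$&$1.1702$&$-0.3097$&$-0.7250$&$0.7119$\\
$4$&$-0.1614$&$-0.1091$&$-0.3817$&$-0.1957$\\
$5$&$-0.4382$&$-0.0347$&$-0.1673$&$-0.3561$\\
$\ge6$&$-0.6093$&$-0.0147$&$-0.1009$&$-0.4683$\\\hline
\end{tabular}
\caption{Values of ${\cal F}_j(4^n)$. The first row is the sum of
${\cal F}_j-e_j$ and the last is the sum of ${\cal F}_j$. These two rows use the
expansions at small and large $s$.}
\label{nodes}
\end{table}

At $h=0$ the rule gives $-0.36963$, $5.5372$ and $40.4792$, within about
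$10^{-4}$ of (\ref{Rj}). We take this as an estimate of the quadrature error. At
$h=0.526$ it gives $R_0=-2.926$, $R_1=-1.923$ and $R_2=17.613$. Hence
\begin{equation}
\rho_2=-5.85,\qquad \rho_3=9.86,\qquad \rho_4=134.4.
\end{equation}

The four-loop term adds $\epsilon=27\rho_4X_t^4=3.4\times10^{-7}$ to
$\Delta\rho$. This is 9\% of the full $X_t^3$ term of Ref.~\cite{faisst}, which
is $127X_t^3$ at this Higgs mass. From (\ref{width}),
\begin{equation}
\frac{\delta\Gamma_f}{\Gamma_f}\simeq\epsilon\left[1+
\frac{s_W^2c_W^2}{c_W^2-s_W^2}\,
\frac{4|Q_f|-16Q_f^2s_W^2}{1-4|Q_f|s_W^2+8Q_f^2s_W^4}\right].
\end{equation}
With $s_W^2=0.2315$, the widths $\Gamma_\nu$, $\Gamma_\ell$, $\Gamma_u$ and
$\Gamma_d$ increase by $0.057$, $0.034$, $0.16$ and $0.18$ keV. The sum over all
$f\neq b$ is 1.0 keV. The same term changes $s_W^2$ by $-1.1\times10^{-7}$ and
$M_W$ by $+0.02$ MeV. All these shifts are below the projected experimental
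errors \cite{fcc}.

Our result is not the complete $X_t^4$ coefficient, since the terms
$N_c^2X_t^4$ and $N_cX_t^4$ remain unknown. At three loops the leading-colour
term makes up 88\% of the total at $h=0$ and, from the value of $\rho_3$ above,
70\% at the physical mass. This suggests, but does not prove, that it dominates
at four loops as well. We have not considered terms suppressed by $M_Z^2/M_t^2$,
QCD corrections, or the $Zb\bar b$ vertex.

\section{Summary}

We have determined the heavy top corrections $N_c^{n-1}X_t^n$ to $\Delta\rho$,
and through it to the light-fermion widths of the $Z^0$, for all $n$. They are
generated by the one-dimensional integral (\ref{main}), which is exact in the
Higgs mass. Its expansion agrees with the known two- and three-loop results and
gives the four-loop coefficient (\ref{rho4}). The effect of this term on the
$Z^0$ width is about 1 keV.

\section*{Appendix A}
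\setcounter{equation}{0}
\renewcommand{\theequation}{A\arabic{equation}}

Here we derive (\ref{tri}) and (\ref{box}). Let $\Delta=\langle D_p^{-2}\rangle$,
so that $\langle D_p^{-1}\rangle=-\Delta-1$. The bubbles are
\begin{gather*}
B_2=\av{\frac1{D_pD_q}}=\Delta+2-g,\qquad
B_1=\av{\frac1{D_pq^2}}=\Delta+2-\frac{1+s}s\ell,\\
B_0=\av{\frac1{p^2q^2}}=\Delta+2-\ln s.
\end{gather*}
They obey $(s+1)(B_1-B_2)=s\delta+g-1$. With a prime for $d/ds$, we have
$sg'=1-2f$ and $s(s+4)f'=1-(s+2)f$. Feynman parameters give
\begin{gather*}
\av{\frac1{D_p^2D_q}}=f,\qquad \av{\frac1{D_p^2D_q^2}}=-2f',\qquad
\av{\frac1{D_p^3D_q}}=\frac{1+2f}{2(s+4)}+f',\\
\av{\frac1{D_p^2q^2}}=\frac\ell s,\qquad
\av{\frac1{D_p^3q^2}}=\frac1{2(1+s)},\qquad
\av{\frac1{D_p^3}}=\av{\frac1{p^2D_p^3}}=\frac12.
\end{gather*}
For any two denominators $E_p$ and $\tilde E_q$, massive or massless,
integration by parts gives
$\langle p_\mu/(E_p^2\tilde E_q)\rangle=k_\mu\langle1/(E_p\tilde E_q)\rangle'$.

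We use $2p\cdot q=p^2+q^2-s$ and partial fractions. This gives $\tilde n=0$ and
$n_0=3f-1+(s+1)(B_1-B_2-f)$. The three terms of $-n_+$ are $1-s\lambda$,
$s\delta+2g-2-2\ell$ and $2\ell/s$. Together with $r=\ell+w+\ell/s$, these
results yield (\ref{box}).

For the triangles set
$t=\tr(\bar p\hat q\bar A\hat q)=4(A\cdot q)(p\cdot q)-2q^2A\cdot p$.
Inserting (\ref{first}) in (\ref{quad}) gives
\begin{align*}
V_0&=Z+\frac1{2A\cdot k}\av{\frac t{D_pD_q^2}-\frac{2A\cdot q}{D_p^2D_q}}
=Z+B_2+sB_2'-2f,\\
V_+&=Z+\frac1{2A\cdot k}\av{\frac t{D_pq^4}+\frac{2A\cdot q}{D_p^2q^2}}
=\Gamma_+'+B_1'+\frac\ell s,\\
W&=\frac1{2A\cdot k}\av{\frac{2A\cdot q}{D_pD_qq^2}}
=\frac{1-g+(s+1)(B_1-B_2)}{2s}=\frac\delta2,\\
U&=Z+\frac1{2A\cdot k}\av{\frac t{D_pD_qq^2}}=Z+B_2-(s+1)W.
\end{align*}
With $K=Z+\Delta+2$, these are the relations (\ref{tri}).

\section*{Appendix B}
\setcounter{equation}{0}
\renewcommand{\theequation}{B\arabic{equation}}

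Here we derive (\ref{Rj}). Let $[F]$ denote the finite part of
$\int_\varepsilon^SF\,ds$, obtained by dropping all powers and logarithms of
$\varepsilon$ and $S$. The limit (\ref{main}) exists, so it equals the sum of
the finite parts of its terms:
\begin{equation}
R_j=\delta_{j0}+N_j+[I_j],\qquad
N_j=\text{finite part of }\int_{-1}^{-\varepsilon}\frac{(1+s)^2r^j}{2s}\,ds.
\end{equation}
Pure powers of $s$ have zero finite part, and so does $f=(L^2/2)'$. We omit such
terms below. For $h=0$ we have $\eta=(1+4/s)g-8/s$. Expanding (\ref{I}) gives
\begin{equation}
I_j={\cal P}_j+3fg^j+\frac\beta4\left\{(s+4)\eta^j+sg^j\right\}
+\left(s\lambda+\frac{4\ell}{s^2}\right)r^j+j\,u^2r^{j-1},
\label{dec}
\end{equation}
where ${\cal P}_0=(2s+2)(g-r)$ and
\begin{align*}
{\cal P}_1={}&g^2\left(-\tfrac{s^2}2+5+\tfrac{15}s\right)
-g\left(\tfrac s2+19+\tfrac{48}s\right)
+gr\left(s^2+2s-2-\tfrac{12}s\right)\\
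&-r^2\left(\tfrac{s^2}2+2s+3\right)+r\left(11+\tfrac{41}{2s}\right),\\
{\cal P}_2={}&g^3\left(-\tfrac{s^2}2-s+3+\tfrac{35}s+\tfrac{60}{s^2}\right)
+g^2\left(\tfrac{3s}2-16-\tfrac{152}s-\tfrac{312}{s^2}\right)
+g\left(6+\tfrac{176}s+\tfrac{528}{s^2}\right)\\
&+g^2r\left(\tfrac{s^2}2+2s+5-\tfrac{16}s-\tfrac{48}{s^2}\right)
+gr^2\left(\tfrac{s^2}2+s-5-\tfrac{16}s\right)\\
&+gr\left(-4s-8+\tfrac{80}s+\tfrac{192}{s^2}\right)\\
&-r^3\left(\tfrac{s^2}2+2s+3\right)+r^2\left(2s+15+\tfrac{57}{2s}\right)
-r\left(\tfrac{96}s+\tfrac{192}{s^2}\right).
\end{align*}

\subsection*{$\bullet$ Reduction}

The finite part $[F']$ is the constant term of $F$ at infinity minus its
constant term at zero. We express $r$ through $\ell$ and apply this rule to the
following identities, in which $e=0,1$ and $\Phi=\beta^eg^i\ell^j$:
\begin{align}
\left(s^n(s+4)\Phi\right)'&=\left\{(n+1)s+4n-2i-2e\right\}s^{n-1}\Phi
+s^{n-1}(s+4)\Psi,\nonumber\\
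(s\Phi)'&=\Phi-\frac{2(i+e)}{s+4}\Phi+\Psi,\qquad
\Psi=\beta^e\left(i\,g^{i-1}\ell^j+\frac{js}{1+s}\,g^i\ell^{j-1}\right),
\label{ibp}\\
\left(s^n(1+s)\ell^j\right)'&=\left\{(n+1)s+n\right\}s^{n-1}\ell^j
+js^n\ell^{j-1}.\nonumber
\end{align}
Terms containing $\ln s$ follow from the $n$ derivative of the last identity.
The same identity on $(-1,0)$ gives the $N_j$, starting from
$\int_{-1}^0\ell\,ds/s=\zeta_2$ and $\int_{-1}^0\ell^2ds/s=-2\zeta_3$. All other
integrals reduce to the following ones, where $\Omega=2\zeta_4+C^2/9$:
\begin{gather}
\Big[\frac{\ell^j}s\Big]=j!\,\zeta_{j+1},\qquad
\Big[\frac{\ell\ln s}s\Big]=0,\qquad
\Big[\frac{\ell^2\ln s}s\Big]=\frac72\zeta_4,\label{m1}\\
\Big[\frac{g^i}{s+4}\Big]_{i=1,2,3}=0,\ 4\zeta_3,\ 24\zeta_3,\qquad
\Big[\frac{\beta g^i}{s+4}\Big]_{i=0,1,2}=0,\ 2\zeta_2,\ 8\zeta_2,\label{m2}\\
[f\ell]=-\frac23\zeta_3,\quad \Big[\frac{g^2}{1+s}\Big]=12\zeta_3,\quad
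\Big[\frac g{1+s}\Big]=C,\quad \Big[\frac{g\ell}{1+s}\Big]=Y-\frac23\zeta_3,
\label{m3}\\
[fg\ell]=3\Omega,\qquad [f\ell^2]=-\Omega.\label{m4}
\end{gather}

\subsection*{$\bullet$ The basic integrals}

For (\ref{m1}), use $\ell$ as the variable and expand in $e^{-\ell}$. For the
others, put $x=e^{-L}$ and $\omega=e^{i\pi/3}$. Then
\[
\beta=\frac{1+x}{1-x},\qquad \frac{\beta\,ds}{s+4}=dL,\qquad
\ell=L+\varphi,\qquad \varphi=\ln(1-x+x^2)=-2\re\Li_1(\omega x).
\]
We also use $\Li_1(\omega)=i\pi/3$, $\Li_2(\omega)=\pi^2/36+i\Cl(\pi/3)$,
$\Li_3(\omega)=\zeta_3/3+5i\pi^3/162$ and $\re\Li_4(\omega)=91\zeta_4/216$.
Expansion in $x$ gives (\ref{m2}) and $[f\ell]$. An integration by parts gives
$[g^2/(1+s)]=4[fg]+6[f\ell]$.

Next let $\psi={\rm Im}\Li_1(\omega x)\in(0,\pi/3)$, $v_1=\ln(2\sin\psi)$ and
$v_2=\ln(2\sin(\psi+\pi/3))$. One has
\[
L=v_2-v_1,\qquad \ell=\ln3-v_1-v_2,\qquad
\frac{g\,ds}{1+s}=f\,ds-2\sqrt3\,L\,d\psi.
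\]
The last two entries of (\ref{m3}) then follow from
$\int L\,d\psi=\Cl(\frac\pi3)$, $\int v_1^2d\psi=-\frac12{\rm Ls}_3(\frac{2\pi}3)$
and $\int(2v_1^2+v_2^2)\,d\psi=\pi^3/12$.

For the first entry of (\ref{m4}), expansion in $x$ gives
$[fg\ell]=(12-\frac{91}{54})\zeta_4-8\Theta$, where
\[
\Theta=\re\sum_{N>n\ge1}\frac{\omega^n}{N^3n}
=\re\left\{\Li_1(\zeta_3-\Li_3)+\tfrac12\Li_2^2-\Li_4\right\}(\omega)
=\tfrac{233}{432}\zeta_4-\tfrac1{24}C^2.
\]

For the second entry we use $\varphi^2=4\re\Li_1^2(\omega x)+4\psi^2$ and the
known sum $\sum_{N>n\ge1}\cos(N\pi/3)/(N^3n)=-23\pi^4/19440$ \cite{BBK}. This
gives
\[
[f\ell^2]=-\tfrac{91}{27}\zeta_4-\tfrac{23}{27}\zeta_4+J,\qquad
J=4\int_0^{\pi/3}\psi L^2d\psi.
\]
To find $J$, apply the mean value theorem on the unit circle $v=e^{i\theta}$ to
\[
\left\{\Li_1(\bar\omega^2v)-\Li_1(\omega^2v)-\tfrac{2\pi i}3\right\}^2
\left\{\Li_2(\omega^2v)+\Li_2(\bar\omega^2v)-2\Li_2(v)-\tfrac{2\pi^2}9\right\}.
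\]
Its value at $v=0$ is $8\pi^4/81$. Its real part is even in $\theta$ and
vanishes for $2\pi/3<\theta\le\pi$. Define $b_0=\Cl(\theta)$,
$b_\pm=\Cl(\theta\pm2\pi/3)$ and $b=b_++b_--2b_0$. For $0<\theta<2\pi/3$ the
function equals $(L-i\pi)^2(-2\pi\psi+ib)$, with $\psi=\pi/3-\theta/2$ and
$L\,d\theta=d(b_--b_+)$. Hence
\[
J=\frac{10\pi^4}{81}+2\int_{\theta=0}^{2\pi/3}b\;d(b_--b_+).
\]
Integrating by parts, the last integral equals
\[
\Big(\tfrac12b_-^2-\tfrac12b_+^2-b_+b_--2b_0b_-\Big)\Big|_0^{2\pi/3}
+2\int_0^{2\pi/3}(b_0\,db_++b_+db_-+b_-db_0).
\]
The boundary term is $-C^2/18$. The cyclic sum is $\int_0^{2\pi}b_0\,db_+$,
which equals $-2\pi^4/81$ by Fourier expansion. Thus
$J=\frac{60}{27}\zeta_4-C^2/9$ and $[f\ell^2]=-\Omega$.

\subsection*{$\bullet$ Results}

The reduction gives the following values of $T^{ij}_n=[s^ng^ir^j]$. Each list
runs over $n=2,1,0,\dots$, as far as is needed.
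\begin{align*}
T^{10}:\ &-\tfrac{43}9;\quad\tfrac52;\quad2;\quad4;\quad\tfrac49.\\
T^{20}:\ &\tfrac{392}{27};\quad-\tfrac{17}2;\quad-4+16\zeta_3;\quad
12+4\zeta_3;\quad\tfrac{41}{18}.\\
T^{30}:\ &-\tfrac{559}{54};\quad\tfrac{195}4;\quad12+96\zeta_3;\quad
\tfrac{88}3+32\zeta_3;\quad\tfrac{119}{15}+\tfrac65\zeta_3.\\
T^{01}:\ &\tfrac{11}{18};\quad\tfrac74+\zeta_2;\quad2+2\zeta_2;\quad
\tfrac74+\zeta_2;\quad\tfrac{11}{18}.\\
T^{02}:\ &-\tfrac{263}{27}+8\zeta_3;\quad-\tfrac{35}4+3\zeta_2+12\zeta_3;\quad
-\tfrac23+\tfrac{20}3\zeta_2+8\zeta_3;\quad
\tfrac{193}{48}+\tfrac{25}6\zeta_2+2\zeta_3.\\
T^{03}:\ &\tfrac{9035}{108}+38\zeta_3+120\zeta_4;\quad
\tfrac{143}4+\tfrac{27}4\zeta_2+\tfrac{123}2\zeta_3+90\zeta_4;\\
&\tfrac{157}{20}+\tfrac{33}2\zeta_2+\tfrac{231}5\zeta_3+36\zeta_4.\\
T^{11}:\ &-\tfrac{13}9-\tfrac43\zeta_3;\quad
-\tfrac{81}8+2\zeta_2+\tfrac92C-2\zeta_3;\quad
-\tfrac73+\tfrac{25}6\zeta_2+\tfrac92C-\tfrac83\zeta_3;\\
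&\tfrac{109}{15}+\tfrac{139}{60}\zeta_2+\tfrac{27}{20}C-\tfrac23\zeta_3;\quad
\tfrac{6443}{2520}+\tfrac{19}{140}\zeta_2-\tfrac9{140}C.\\
T^{21}:\ &\tfrac{11623}{324}-5C-\tfrac49\zeta_3+12\Omega;\quad
\tfrac{387}8+4\zeta_2-\tfrac92C-10\zeta_3+27\Omega;\\
&\tfrac{32}3+\tfrac{26}3\zeta_2+6C+\tfrac{40}3\zeta_3+18\Omega;\quad
\tfrac{1741}{90}+\tfrac{953}{180}\zeta_2+\tfrac{83}{20}C+\tfrac{68}9\zeta_3+3\Omega;\\
&\tfrac{20431}{2520}+\tfrac{83}{140}\zeta_2+\tfrac{27}{140}C.\\
T^{12}:\ &\tfrac{5687}{81}-19C+\tfrac{125}9\zeta_3+27Y-12\Omega;\\
&\tfrac{881}{20}+6\zeta_2-\tfrac{97}{10}C+\tfrac{553}{30}\zeta_3
+\tfrac{297}{10}Y-12\Omega;\\
&\tfrac{3901}{420}+\tfrac{83}6\zeta_2+\tfrac{188}{35}C+\tfrac{1811}{210}\zeta_3
+\tfrac{999}{70}Y-6\Omega;\\
&\tfrac{23341}{1890}+\tfrac{1691}{180}\zeta_2+\tfrac{929}{210}C
+\tfrac{6491}{3780}\zeta_3+\tfrac{351}{140}Y-\Omega.
\end{align*}
Table \ref{parts} collects all the contributions. Its columns add up to
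(\ref{Rj}).

\begin{table}[ht]
\centering\footnotesize
\renewcommand{\arraystretch}{1.6}
\setlength{\arraycolsep}{3pt}
$\begin{array}{|l|c|c|c|}\hline
&j=0&j=1&j=2\\\hline
g\text{ only}&9&-\frac{8479}{108}+140\zeta_3&-\frac{4067}{108}+616\zeta_3\\
r\text{ only}&-\frac{15}2-6\zeta_2&\frac{17765}{216}+\frac{33}2\zeta_2-52\zeta_3&
-\frac{1447711}{4320}+\frac{263}4\zeta_2-\frac{398}5\zeta_3-348\zeta_4\\
gr&0&-\frac{18761}{180}-\frac{482}{15}\zeta_2-\frac{81}5C+8\zeta_3&
\frac{237593}{210}+\frac{5952}{35}\zeta_2+\frac{1458}{35}C-24\zeta_3\\
g^2r&0&0&-\frac{12035209}{22680}-\frac{19478}{315}\zeta_2-\frac{4001}{70}C
-\frac{670}9\zeta_3+102\Omega\\
gr^2&0&0&-\frac{934877}{5670}-\frac{19213}{90}\zeta_2-\frac{12268}{105}C\\
&&&{}-\frac{85459}{1890}\zeta_3-\frac{4779}{70}Y+28\Omega\\\hline
3fg^j&0&12\zeta_3&72\zeta_3\\
\beta\text{ term}&\frac52&5+24\zeta_2&\frac{672}5\zeta_2\\
\lambda,\ell\text{ term}&\frac{15}4&\frac{167}{24}+\frac{25}6\zeta_2+2\zeta_3&
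\frac{2693}{120}-\frac{11}3\zeta_2+\frac{89}5\zeta_3+15\zeta_4\\
u^2\text{ term}&0&-3&\frac95+2\zeta_2-\frac{12}5\zeta_3\\\hline
N_j&\frac34&-\frac{15}4+3\zeta_2&\frac{97}{32}+\frac{41}4\zeta_2-15\zeta_3\\
\delta_{j0}&1&0&0\\\hline
\end{array}$
\caption{Contributions to $R_j$ at $h=0$. The first block is $[{\cal P}_j]$ and
the second contains the other terms of (\ref{dec}).}
\label{parts}
\end{table}

\end{document}
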